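\documentclass{article}

\usepackage{amssymb, amsmath, amsthm, tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tsc}[1]{\textnormal{\textsc{#1}}}

\title{Ordering matroid descriptions with one example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mayhew determined which of ten explicit descriptions of a matroid can be
converted into which others in polynomial time.
We give a short proof of his theorem.
Every conversion is carried out by writing down a list of candidate sets
and filtering it.
Every impossibility is read off from one sequence of graphs: a cycle with
multiple edges, with or without a pendant edge.
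It follows that the order is unchanged if we admit only the cycle matroids
of planar graphs.
\end{abstract}

\section{Introduction}

An algorithm may learn about a matroid by questioning an oracle, or it may
be handed a complete list of the bases, the circuits, or some similar
family.
The relative strengths of the usual oracles were studied by Robinson and
Welsh~\cite{robinson} and by Hausmann and Korte~\cite{hausmann}.
For lists, the corresponding result is due to
Mayhew~\cite[Theorem~3.1]{mayhew}, who found all the polynomial-time
conversions among ten types of input.
Kotek and Makowsky~\cite{kotek} survey both approaches.
Our purpose is to give a simpler proof of Mayhew's theorem.

The original proof, which is the only one we know of, has two parts.
The first supplies twelve conversions.
The hardest of these, from bases to cyclic flats, repeatedly forms joins of
the cyclic flats found so far, and a separate deletion--contraction
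induction bounds its running time.
The second part reduces the impossibility of all other conversions to nine
cases, and settles them with six families of matroids and duality.

Our main observation is that the nine cases need not be treated
individually.
For one sequence of graphic matroids, the lengths of the ten descriptions
grow at four different rates.
The rates for this sequence and for its dual give each type of input two
coordinates, and the coordinatewise order is Mayhew's order, apart from two
ties.
Deleting one element breaks both ties.
The sequence is a simplified version of the one that Mayhew uses for a
single case, that of flats and non-spanning circuits.

In the first part we dispense with both the iteration and the induction,
since every cyclic flat can be read directly from a single basis.
That fact is implicit in the decomposition of bases due to Etienne and
Las Vergnas~\cite{etienne} and to Kook, Reiner, and Stanton
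(see~\cite[Remarks~1 and~2]{kook}).
We prove it in a few lines, without using the decomposition.
The other eleven conversions are in substance those of~\cite{mayhew},
although we treat them together.

We assume only elementary facts about rank, closure, and duality, for which
see Oxley~\cite{oxley}.

\section{The ten types of input}
\label{types}

Let $M$ be a matroid on $E = \{1,\ldots,m\}$, with rank function $r$.
A set $X \subseteq E$ is \emph{cyclic} if it is a union of circuits
(perhaps of none), or equivalently if $r(X - e) = r(X)$ for all $e \in X$.

Each of the inputs \tsc{Independent Sets}, \tsc{Spanning Sets},
\tsc{Bases}, \tsc{Flats}, \tsc{Circuits}, and \tsc{Hyperplanes} is a list
of the sets for which it is named.
So are \tsc{Non-Spanning Circuits} and \tsc{Dependent Hyperplanes}, which
also record $r(E)$, and \tsc{Cyclic Flats}, which also records the rank of
each listed set.
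Finally, \tsc{Rank} lists all subsets of $E$ with their ranks.

As in~\cite{mayhew}, we write $(M,\, \tsc{Input})$ for the description of
$M$ of type \tsc{Input}.
Sets are written as characteristic vectors, without repetition or padding,
so a description that lists $k$ sets has length
\begin{displaymath}
|(M,\, \tsc{Input})| = \Theta(m(k+1)).
\end{displaymath}
(The term $1$ allows for recording $E$ when the list is empty.
Nothing depends on this convention.
No list in our examples is empty, and our conversions receive an empty list
only when $M$ is free or has rank zero, in which case they are trivial.)

\section{Comparing the inputs}

\begin{definition}
We write $\tsc{Input1} \leq \tsc{Input2}$ if some polynomial-time algorithm
transforms $(M,\, \tsc{Input1})$ into $(M,\, \tsc{Input2})$ for every
matroid $M$.
\end{definition}

This relation is reflexive and, since algorithms can be composed,
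transitive.

\begin{theorem}[Mayhew]
\label{main}
Let \tsc{Input1} and \tsc{Input2} be among the ten types in
Section~\ref{types}.
Then $\tsc{Input1} \leq \tsc{Input2}$ if and only if Figure~\ref{hasse}
contains a directed path, possibly of length zero, from \tsc{Input1} to
\tsc{Input2}.
\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.9cm, y=1.6cm,
  every node/.style={align=center, font=\small}]
\node (R) at (0,0)    {\tsc{Rank}\\ $(3,3)$};
\node (S) at (-1,1)   {\tsc{Spanning Sets}\\ $(3,2)$};
\node (I) at (1,1)    {\tsc{Independent Sets}\\ $(2,3)$};
\node (B) at (0,2)    {\tsc{Bases}\\ $(2,2)$};
\node (F) at (2,2)    {\tsc{Flats}\\ $(1,3)$};
\node (C) at (-2,3.2) {\tsc{Circuits}\\ $(2,0)$};
\node (Z) at (0,3.2)  {\tsc{Cyclic Flats}\\ $(1,1)$};
\node (H) at (2,3.2)  {\tsc{Hyperplanes}\\ $(0,2)$};
\node (N) at (-2,4.2) {\tsc{Non-Spanning Circuits}\\ $(2,0)$};
\node (D) at (2,4.2)  {\tsc{Dependent Hyperplanes}\\ $(0,2)$};
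\draw[->] (R) -- (S); \draw[->] (R) -- (I);
\draw[->] (S) -- (B); \draw[->] (I) -- (B); \draw[->] (I) -- (F);
\draw[->] (B) -- (C); \draw[->] (B) -- (Z); \draw[->] (B) -- (H);
\draw[->] (F) -- (Z); \draw[->] (F) -- (H);
\draw[->] (C) -- (N); \draw[->] (H) -- (D);
\end{tikzpicture}
\caption{The Hasse diagram of $\leq$.
The pairs of numbers are explained in Lemma~\ref{levels}.}
\label{hasse}
\end{figure}

We first construct the conversions.
By the next lemma, it does no harm to produce too many sets.

\begin{lemma}
\label{filter}
Suppose that an arrow of Figure~\ref{hasse} starts at \tsc{Input1}, and let
\tsc{Input2} be any of the ten types.
Given $(M,\, \tsc{Input1})$ and $X \subseteq E$, we can in polynomial time
find $r(X)$ and $\cl(X)$, and decide whether $X$ is listed in
$(M,\, \tsc{Input2})$.
\end{lemma}

\begin{proof}
We can test whether a set $Y$ is independent.
For \tsc{Rank} and \tsc{Independent Sets} we look up the answer.
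For \tsc{Spanning Sets} and \tsc{Bases}, the condition is that $Y$ lies in
a listed set of minimum size.
For \tsc{Circuits}, it is that $Y$ contains no listed set.
For \tsc{Flats} and \tsc{Hyperplanes}, it is that for each $e \in Y$ some
listed set contains $Y - e$ but not $e$.

The greedy algorithm now gives the rank of any set.
The ranks of $E$, $X$, and the sets $X \cup e$ and $X - e$ determine
$\cl(X)$, and show whether $X$ is independent, spanning, a flat, or cyclic.
This suffices, because a basis is an independent spanning set, a hyperplane
is a flat of rank $r(E) - 1$, and a circuit is a cyclic set $X$ of rank
$|X| - 1$.
\end{proof}

For a basis $B$, let
\begin{displaymath}
P(B) = \{e \in B \mid (B - e) \cup f \text{ is a basis for some } f < e\}.
\end{displaymath}
These are usually called the \emph{internally passive} elements of $B$.

\begin{proposition}
\label{passive}
Every cyclic flat $Z$ is equal to $\cl(P(B))$ for some basis $B$.
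\end{proposition}

\begin{proof}
Let the weight of a set be the sum of its elements.
Choose a heaviest basis $I$ of $Z$, and let $B$ be lightest among the bases
of $M$ that contain $I$.
We show that $P(B) = I$.

No element of $B - I$ is in $P(B)$, since exchanging it for a smaller
element would give a lighter basis containing $I$.
Now let $e \in I$.
As $Z$ is cyclic, $Z - e$ spans $Z$, so $(I - e) \cup f$ is a basis of $Z$
for some $f \in Z - e$.
The choice of $I$ forces $f < e$.
The set $(B - e) \cup f$ spans $Z$, hence $e$, and hence all of $M$.
It has at most $|B|$ elements, so it is a basis, and $e \in P(B)$.
\end{proof}

\begin{lemma}
\label{arrows}
If Figure~\ref{hasse} has an arrow from \tsc{Input1} to \tsc{Input2}, then
$\tsc{Input1} \leq \tsc{Input2}$.
\end{lemma}

\begin{proof}
It is enough to produce, in polynomial time, a list of candidates that
includes every required set.
Using Lemma~\ref{filter}, we then discard unwanted sets and repetitions,
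and attach any ranks that are called for.

For eight of the twelve arrows, the given list already includes every
required set.
From \tsc{Independent Sets} to \tsc{Flats}, the candidates are the closures
of the listed sets.
The other three arrows start at \tsc{Bases}.
For \tsc{Cyclic Flats} we take the sets $\cl(P(B))$, where $B$ is a basis;
these suffice by Proposition~\ref{passive}.
For \tsc{Hyperplanes} we take the sets $\cl(B - e)$ with $e \in B$; these
suffice because a basis of a hyperplane extends by one element to a basis
of $M$.
For \tsc{Circuits} we complement the bases to obtain those of $M^{*}$, find
the hyperplanes of $M^{*}$ as above, and complement again.
\end{proof}

We turn to showing that there are no further relations.
For $n \geq 3$, take a cycle of length $n$, replace its edges by classes
$A_{1},\ldots,A_{n}$ of $n$ parallel edges each, and attach a pendant edge
$p$.
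Let $M_{n}$ be the cycle matroid of this graph.
It has $n^{2} + 1$ elements and rank $n$.
Its circuits are the pairs within a class $A_{i}$, and the $n^{n}$
transversals of $A_{1},\ldots,A_{n}$, which have rank $n - 1$.
Its cocircuits are $\{p\}$ and the sets $A_{i} \cup A_{j}$ with $i \neq j$.

Say that \tsc{Input} has \emph{level} $0$, $1$, $2$, or $3$ on the sequence
$M_{n}$ if $\log |(M_{n},\, \tsc{Input})|$ is, respectively,
\begin{displaymath}
\Theta(\log n),\qquad \Theta(n),\qquad \Theta(n \log n),
\qquad\text{or}\qquad \Theta(n^{2}).
\end{displaymath}
We use the same terms for other sequences of matroids.
A polynomial-time algorithm increases the logarithm of the length by at
most a constant factor.
Thus \emph{a conversion cannot raise the level}, on any sequence.

\begin{lemma}
\label{levels}
A type labelled $(a,b)$ in Figure~\ref{hasse} has level $a$ on $M_{n}$ and
level $b$ on $M_{n}^{*}$.
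\end{lemma}

\begin{proof}
Lemma~\ref{arrows} lets us divide the ten types into the four chains below.
Along a chain the logarithm of the length grows by at most a constant
factor.
So to find all the levels on $M_{n}$, we need only an upper bound on the
number of sets listed by the first type in each chain, and a lower bound
for the last.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
Chain & Upper & Lower & Level\\
\hline
$\tsc{Rank} \leq \tsc{Spanning Sets}$
 & $2^{n^{2}+1}$ & $2^{n(n-2)}$ & $3$\\
\hline
$\tsc{Independent Sets} \leq \tsc{Bases} \leq {}$ & & & \\
\quad $\tsc{Circuits} \leq \tsc{Non-Spanning Circuits}$
 & $2(n+1)^{n}$ & $n^{n}$ & $2$\\
\hline
$\tsc{Flats} \leq \tsc{Cyclic Flats}$
 & $2^{n+1}$ & $2^{n-2}$ & $1$\\
\hline
$\tsc{Hyperplanes} \leq \tsc{Dependent Hyperplanes}$
 & $\binom{n}{2}+1$ & $1$ & $0$\\
\hline
\end{tabular}
\end{center}
We justify the rows in order.
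\begin{itemize}
\item Call a subset of $E - p$ \emph{thick} if it contains the two least
elements of every $A_{i}$.
There are $2^{n(n-2)}$ thick sets, and adding $p$ to any of them gives a
spanning set.
\item An independent set has at most one element in each $A_{i}$, and may
or may not contain $p$.
The transversals are non-spanning circuits.
\item A flat is a union of some of $A_{1},\ldots,A_{n},\{p\}$.
Any union of some of $A_{1},\ldots,A_{n-2}$ is a cyclic flat.
\item The hyperplanes are the complements of the cocircuits, and the
hyperplane $E - p$ is dependent.
\end{itemize}

Passing to the dual and taking complements interchanges independent sets
with spanning sets, circuits with hyperplanes, and non-spanning circuits
with dependent hyperplanes.
It takes bases to bases and cyclic flats to cyclic flats, and the number of
subsets is unchanged.
This gives the level on $M_{n}^{*}$ of every type but \tsc{Flats}.
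Thick sets are cyclic in $M_{n}$, so their complements are flats of
$M_{n}^{*}$.
Hence $M_{n}^{*}$ has between $2^{n(n-2)}$ and $2^{n^{2}+1}$ flats, and the
remaining level is $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A directed path gives a conversion, by Lemma~\ref{arrows}.
Conversely, suppose that $\tsc{Input1} \leq \tsc{Input2}$.
By Lemma~\ref{levels}, the label of \tsc{Input2} is at most that of
\tsc{Input1} in each coordinate.
The comparisons between distinct labels are as follows.
\begin{center}
\begin{tabular}{ll}
Label & Smaller labels\\
\hline
$(2,0)$, $(1,1)$, or $(0,2)$ & none\\
$(1,3)$ & $(1,1)$, $(0,2)$\\
$(2,2)$ & $(2,0)$, $(1,1)$, $(0,2)$\\
$(3,2)$ & $(2,2)$ and those smaller than it\\
$(2,3)$ & $(2,2)$, $(1,3)$, and those smaller than them\\
$(3,3)$ & all others
\end{tabular}
\end{center}
In each case Figure~\ref{hasse} has a directed path to every type with a
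smaller label.

Two labels occur twice, so we must still rule out
$\tsc{Non-Spanning Circuits} \leq \tsc{Circuits}$ and
$\tsc{Dependent Hyperplanes} \leq \tsc{Hyperplanes}$.
Deleting $p$ leaves the circuits unchanged but makes the transversals
spanning, so that only the $n\binom{n}{2}$ parallel pairs are non-spanning.
On $M_{n} \del p$, therefore, \tsc{Non-Spanning Circuits} has level $0$ and
\tsc{Circuits} has level $2$.
Dually, on $(M_{n} \del p)^{*}$, \tsc{Dependent Hyperplanes} has level $0$
and \tsc{Hyperplanes} has level $2$.
\end{proof}

The matroids $M_{n}$ and $M_{n} \del p$ are cycle matroids of planar
graphs, and hence so are their duals.
Thus the proof gives slightly more than was stated: Theorem~\ref{main}
remains true if $\leq$ is defined using any class of matroids that contains
the cycle matroids of planar graphs, such as the graphic, regular, or
binary matroids.

\end{document}
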